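\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1cm]{caption}
\usepackage{subcaption}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\chibig}{\chi_{\mathrm{big}}}
\tikzset{vtx/.style={inner sep=1.7pt, outer sep=0pt, circle, fill, draw}}

\title{3-Colouring dual-ABAB-free hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hypergraph is \emph{dual-ABAB-free} if its edges can be listed so that, for any two vertices $u$ and $v$, no four edges of the list alternate between containing $u$ but not $v$ and containing $v$ but not $u$.
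These hypergraphs describe coverings by pseudo-discs with a common point.
Four colours always suffice for a proper vertex-colouring, while two colours may fail however large the edges are.
Keszegh and Pálvölgyi asked in 2024 whether three colours suffice for large edges, and whether any bounded number does when only alternations of length five are forbidden.
We settle both problems.
Every dual-ABAB-free hypergraph whose edges have size at least $4$ is properly $3$-colourable, by an algorithm which is linear in the size of the incidence matrix.
In contrast, dual-ABABA-free hypergraphs of any given uniformity have unbounded chromatic number.
\end{abstract}

\maketitle

\section{Introduction} \label{sect:intro}

A colouring of the vertices of a hypergraph is \emph{proper} if no edge is monochromatic.
Many questions about multiple coverings in the plane ask how many colours are needed once small edges are disregarded; see~\cite{Survey} for a recent survey.
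To make this precise, call a hypergraph \emph{$m$-heavy} if each of its edges has at least $m$ vertices.
For a class $\cD$ of finite hypergraphs, let $\chibig(\cD)$ be the least $c$ such that, for some $m$, all $m$-heavy members of $\cD$ are properly $c$-colourable, and put $\chibig(\cD) \coloneqq \infty$ if there is no such $c$.

The classes we study are defined by forbidden alternations.
A hypergraph is \emph{$(AB)^{t/2}$-free} if its vertices can be ordered so that, for any two edges $A$ and $B$, no increasing sequence of $t$ vertices lies alternately in $A \setminus B$ and $B \setminus A$.
For $t = 3, 4, 5$ one speaks of ABA-free, ABAB-free and ABABA-free hypergraphs.
We are concerned with the dual notion, in which vertices and edges exchange roles.
A \emph{listing} of a hypergraph is an ordering $e_1, \ldots, e_N$ of its edges.
We refer to the indices as \emph{times} and write $T(v) \coloneqq \{ s : v \in e_s \}$ for each vertex $v$.
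An \emph{alternation of length $t$} consists of two vertices $u, v$ and times $s_1 < \cdots < s_t$ which lie alternately in $T(u) \setminus T(v)$ and $T(v) \setminus T(u)$ (see Figure~\ref{fig:def}).
A hypergraph is \emph{dual-$(AB)^{t/2}$-free} if some listing has no alternation of length $t$, and we write $\cD_t$ for the class of such hypergraphs.

\begin{figure}[ht]
    \centering
    \begin{subfigure}[t]{0.45\textwidth}
        \centering
        \begin{tikzpicture}[scale=0.5]
            \node at (1,0) {$u$};
            \node at (2,0) {$v$};
            \foreach \s in {1,...,6} \node at (-0.3,-\s) {$e_{\s}$};
            \foreach \x/\s in {1/1,2/3,1/4,2/6} \node at (\x,-\s) [vtx] {};
            \foreach \x/\s in {1/2,2/2} \node at (\x,-\s) [vtx,color=gray] {};
        \end{tikzpicture}
        \caption{The times $1, 3, 4, 6$ form an alternation of length four.}
    \end{subfigure}
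    \hfill
    \begin{subfigure}[t]{0.45\textwidth}
        \centering
        \begin{tikzpicture}[scale=0.5]
            \foreach \x in {1,...,4} \node at (\x,0) {$\x$};
            \foreach \s in {1,...,6} \node at (-0.3,-\s) {$e_{\s}$};
            \foreach \x/\s in {1/1,2/1,2/2,4/2,2/3,3/3,3/4,4/4,1/5,3/5,1/6,4/6} \node at (\x,-\s) [vtx] {};
        \end{tikzpicture}
        \caption{A listing of $K_4$ with no alternation of length four.}
    \end{subfigure}
    \caption{Two listings, with time running downwards.} \label{fig:def}
\end{figure}

For the primal classes, the value of $\chibig$ is known for every $t$.
ABA-free hypergraphs were introduced as `special shift-chains' by Pach and Pálvölgyi~\cite{PP}, and the $3$-heavy ones are properly $2$-colourable~\cite{KP19,PP}.
Ackerman, Keszegh and Pálvölgyi~\cite{AKP} showed that $\chibig = 3$ for ABAB-free hypergraphs and $\chibig = \infty$ for ABABA-free hypergraphs.
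Less is known about the duals.
The dual of an ABA-free hypergraph is again ABA-free~\cite{KP19}, so $\chibig(\cD_3) = 2$.
Colouring results for pseudo-discs~\cite{Keszegh}, which rest on the four colour theorem, give $\chibig(\cD_4) \le 4$, and Keszegh and Pálvölgyi~\cite{KP24} proved that $\chibig(\cD_4) \ge 3$.
They left the following two problems open.

\begin{question}[{\cite[Section 1.3]{KP24}}] \label{q:main}
    Is $\chibig(\cD_4)$ equal to $3$ or to $4$?
    Is $\chibig(\cD_t)$ finite for $t \ge 5$?
\end{question}

Our main result answers the first of these, and shows that the edges need only be of size $4$.

\begin{theorem} \label{thm:three}
    Every $4$-heavy dual-ABAB-free hypergraph is properly $3$-colourable.
\end{theorem}

The number of colours is optimal by~\cite{KP24}.
The statement is false for $2$-heavy hypergraphs, as $K_4$ shows; we have not been able to decide whether it holds for $3$-heavy ones.
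The second problem has a negative answer.

\begin{theorem} \label{thm:infinite}
    For all $c, m \ge 2$, there is an $m$-uniform dual-ABABA-free hypergraph which is not properly $c$-colourable.
\end{theorem}

Since $\cD_t \subseteq \cD_{t+1}$, this completes the picture for all $t \ge 3$:
\[
    \chibig(\cD_3) = 2, \qquad \chibig(\cD_4) = 3, \qquad \chibig(\cD_t) = \infty \quad \text{for } t \ge 5.
\]
The results also have a geometric form.
Recall that a family of \emph{pseudo-discs} is a family of Jordan regions whose boundaries pairwise cross at most twice.

\begin{corollary} \label{cor:geom}
    \leavevmode
    \begin{enumerate}[(a)]
        \item Every finite family of pseudo-discs with a common interior point can be $3$-coloured so that each point lying in at least four of them lies in two of different colours.
        \item Every finite family of continuous functions $\bR \to \bR$, any two of which agree at no more than two points, can be $3$-coloured so that each point lying above at least four of the graphs lies above two of different colours.
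        \item For functions which may agree at three points, the statement in (b) fails whichever constants replace `$3$' and `four'.
    \end{enumerate}
\end{corollary}

In the remainder of this section we sketch the algorithm behind Theorem~\ref{thm:three} and derive Corollary~\ref{cor:geom}.
The algorithm is defined in Section~\ref{sect:algorithm} and analysed in Section~\ref{sect:proof}, and Theorem~\ref{thm:infinite} is proved in Section~\ref{sect:five}.

\subsection{Algorithm outline} \label{sect:outline}

Our strategy resembles that of Smith's recent proof~\cite{Smith} that shift-chains of uniformity at least $4$ are properly $2$-colourable.
(A \emph{shift-chain} is a uniform hypergraph on an ordered vertex set whose edges, read as increasing vectors, are pairwise comparable coordinatewise.)
Smith divides the vertex order by walls and sorts the monochromatic edges into types.
Each stage repairs all edges of one type, and the limited way in which an edge can cross walls ensures that the damage done is of a type which a later stage will repair.
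He also notes that advancing the colour modulo $3$ at each wall gives a proper $3$-colouring.
We do not use his theorem itself, but we also make typed repairs, with the walls now placed on the time axis.

We colour the vertices gradually, and say that an edge has type $i$ if it has some coloured vertices and all of them have colour $i$.
The algorithm runs in rounds, which deal with the types $0, 1, 2, 0, 1, 2, \ldots$ in turn.
In a round for type $i$, we pick one uncoloured vertex from each edge of type $i$, namely the first in a fixed lexicographic order, and give it a colour other than $i$.
This repairs every edge of type $i$, but the chosen vertices also belong to other edges, which they might fill with a single colour.

The main point is that the times of type $i$ act as walls which an uncoloured vertex cannot jump over.
This forces the chosen vertices to form an ABA-free hypergraph on the edges which still need attention.
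We can therefore distribute the two available colours so that each such edge either receives both of them, or receives at most two vertices of colour $i+1$, or receives a single vertex of colour $i+2$.
In the worst case, an edge is given one vertex in some round and two more of the same colour in the next.
Its type is then due for repair, and it still has a fourth vertex with which to repair it.

\subsection{Observations about alternations} \label{sect:obs}

The facts in this subsection are not new (see~\cite{AKP,KP24}), but we recall them to explain Corollary~\ref{cor:geom} and the sharpness of Theorem~\ref{thm:three}.

Take finitely many continuous functions $g_v \colon \bR \to \bR$, any two of which agree at no more than $t - 2$ points.
Each point $(x, y)$ defines an edge $\{ v : g_v(x) < y \}$.
Choose one defining point for each edge, and list the edges by the $x$-coordinates of these points.
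An alternation of length $t$ would make some $g_u - g_v$ change sign $t - 1$ times, so the hypergraph belongs to $\cD_t$.

Conversely, consider a listing with no alternation of length $t$.
Start with the vertices in the lexicographic order of Section~\ref{sect:notation}.
For $s = 1, \ldots, N$, move the vertices of $e_s$ to the front, preserving the order within $e_s$ and within its complement, and let $g_v(s)$ be the resulting position of $v$.
Interpolate linearly, and keep the functions constant outside $[1, N]$.
Two vertices do not change order at the first time which distinguishes them, and each later change extends an alternation, so two functions agree at no more than $t - 2$ points.
Moreover, the point $(s, |e_s| + \frac12)$ defines the edge $e_s$.

Parts (b) and (c) of Corollary~\ref{cor:geom} thus follow from Theorems~\ref{thm:three} and~\ref{thm:infinite}.
For part (a), we use the theorem of Ackerman, Keszegh and Pálvölgyi~\cite{AKP} that the traces on a finite point set of pseudo-discs with a common point form an ABAB-free hypergraph.
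Choose one point for each subfamily which arises as the set of all pseudo-discs containing some point and has at least four members, and apply Theorem~\ref{thm:three} to the dual hypergraph.

To see that two colours do not suffice, fix $m \ge 2$ and start with a listing which consists of one edge of size $1$.
As long as some edge $F$ has fewer than $m$ vertices, take new vertices $x_1, \ldots, x_m$ and replace $F$ in the listing by
\[
    F \cup \{ x_1 \}, \quad \ldots, \quad F \cup \{ x_m \}, \quad \{ x_1, \ldots, x_m \}.
\]
This creates no alternation of length four.
Indeed, alternations between old vertices do not get longer, two new vertices are distinguished at only two times, and an alternation between an old and a new vertex uses at most one time of the new vertex.
The result is the $m$-uniform tree hypergraph of Pach, Tardos and Tóth~\cite{PTT}.
In a proper $2$-colouring, each set $\{ x_1, \ldots, x_m \}$ would contain both colours, so any monochromatic $F$ would extend to a monochromatic $F \cup \{ x_j \}$, and we would eventually reach a monochromatic edge.

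\subsection{Notation} \label{sect:notation}

We write $[N] \coloneqq \{ 1, \ldots, N \}$ and take colours in $\bZ_3$.
Given a listing $e_1, \ldots, e_N$ and a set $I \subseteq [N]$ of times, the \emph{lexicographic order with respect to $I$} is the total order on the vertices in which $u$ precedes $v$ whenever the least element of $(T(u) \mathbin{\triangle} T(v)) \cap I$ exists and belongs to $T(u)$; ties are broken arbitrarily.
We fix such an order for $I = [N]$, and say that $u$ is \emph{older} than $v$ if $u$ precedes $v$ in it.
Throughout Sections~\ref{sect:algorithm} and~\ref{sect:proof}, $\cH$ is a $4$-heavy hypergraph on $n$ vertices, with a fixed listing that has no alternation of length four.

\subsection*{AI declaration}

The results and the text of this paper were generated by an AI model.

\section{Our algorithm} \label{sect:algorithm}

We first introduce some terms for partial colourings.
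A time $s$ is \emph{live} if $e_s$ does not contain two coloured vertices of different colours.
The \emph{weight} of $s$ is the number of coloured vertices in $e_s$.
A live time has \emph{type $i$} if its weight is positive and the coloured vertices of $e_s$ have colour $i$; live times of weight $0$ have no type.
The colour of a vertex is never changed, so a time which has ceased to be live does not become live again.
Our aim is to leave no live times.

Initially all vertices are uncoloured.
The algorithm proceeds in rounds $k = 0, 1, 2, \ldots$, and the \emph{active colour} of round $k$ is $i \coloneqq k \bmod 3$.
At the start of round $k$, let $U_k$ be the set of uncoloured vertices and $L_k$ the set of live times.
If $L_k = \emptyset$, then we colour $U_k$ arbitrarily and stop.
Otherwise, let $W_k \subseteq L_k$ be the set of times of type $i$, which we call the \emph{walls} of this round, and put $L'_k \coloneqq L_k \setminus W_k$.
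The round has three stages.

\textbf{Stage 1: Select a vertex from each wall.}
If $W_k \ne \emptyset$, then we set
\begin{equation} \label{eqn:select}
    R_k \coloneqq \{ x : x \text{ is the oldest vertex of } e_w \cap U_k \text{ for some } w \in W_k \}.
\end{equation}
If $W_k = \emptyset$, then $R_k$ consists of the oldest vertex of $U_k$ alone.
These are the vertices which will be coloured in round $k$.
We order $R_k$ lexicographically with respect to $L'_k$ and denote this order by $\prec$; note that it may differ from the order by age.
Finally, we define
\[
    f_s \coloneqq e_s \cap R_k \quad \text{for } s \in L'_k, \qquad \text{and} \qquad I_k \coloneqq \{ s \in L'_k : |f_s| \ge 2 \},
\]
and call the sets $f_s$ with $s \in I_k$ the \emph{traces} of the round.

\textbf{Stage 2: Mark the unskipped vertices.}
Following~\cite{KP19}, say that a trace $f$ \emph{skips} a vertex $x \in R_k$ if $x \notin f$ but $y \prec x \prec z$ for some $y, z \in f$.
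We mark every vertex of $R_k$ which is skipped by no trace.
We will see in Lemma~\ref{lem:colour} that each trace then contains a marked vertex.

\textbf{Stage 3: Remove superfluous marks and colour.}
We go through the marked vertices once, removing the mark from a vertex whenever every trace would still contain a marked vertex afterwards.
Let $B_k$ be the set of vertices which remain marked.
We give colour $i + 1$ to $B_k$ and colour $i + 2$ to $R_k \setminus B_k$, and pass to round $k + 1$.

It remains to show that every round can be carried out and that the algorithm stops.

\section{Proof of correctness} \label{sect:proof}

Say that a vertex $v$ \emph{encloses} a vertex $u$ \emph{on} a set $I$ of times if there are $s_1 < s_2 < s_3$ in $I$ with
\begin{equation} \label{eqn:enclose}
    s_1, s_3 \in T(v) \setminus T(u) \qquad \text{and} \qquad s_2 \in T(u) \setminus T(v).
\end{equation}
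The assumption on the listing enters the proof only through the following observation, which is closely related to the matrix characterisation in~\cite{KP24}.

\begin{lemma} \label{lem:enclose}
    Suppose that $s_1 < s_2 < s_3$ satisfy \eqref{eqn:enclose}. Then
    \begin{enumerate}[label=(E\arabic*)]
        \item every $s \in T(u) \setminus T(v)$ satisfies $s_1 < s < s_3$; \label{cond:inside}
        \item $v$ is older than $u$. \label{cond:older}
    \end{enumerate}
\end{lemma}

\begin{proof}
    A time $s \in T(u) \setminus T(v)$ with $s < s_1$ or $s > s_3$ would extend $s_1, s_2, s_3$ to an alternation of length four, which proves \ref{cond:inside}.
    The least element of $T(u) \mathbin{\triangle} T(v)$ is at most $s_1$, so by \ref{cond:inside} it belongs to $T(v)$.
    This is \ref{cond:older}.
\end{proof}

We will prove by induction that two conditions hold at the start of each round $k$, where $i$ denotes the active colour:
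\begin{enumerate}[label=(I\arabic*)]
    \item no uncoloured vertex encloses a coloured vertex on $L_k$; \label{cond:inv_enclose}
    \item every time of type $i$ has weight at most $3$, every time of type $i + 1$ has weight exactly $1$, and no time has type $i + 2$. \label{cond:inv_weight}
\end{enumerate}
We begin by showing what they imply for Stage~1.

\begin{lemma} \label{lem:select}
    Suppose that \ref{cond:inv_enclose} and \ref{cond:inv_weight} hold at the start of round $k$, and that $L_k \ne \emptyset$. Then
    \begin{enumerate}[label=(R\arabic*)]
        \item $R_k$ is well defined and non-empty, and it meets $e_w$ for every $w \in W_k$; \label{cond:hits}
        \item no vertex of $U_k$ encloses a vertex of $R_k$ on $L'_k$. \label{cond:noenclose}
    \end{enumerate}
    In particular,
    \begin{enumerate}[label=(R\arabic*),start=3]
        \item if $r < s$ are in $L'_k$, then $x \prec y$ for all $x \in f_r \setminus f_s$ and $y \in f_s \setminus f_r$. \label{cond:chain}
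    \end{enumerate}
\end{lemma}

\begin{proof}
    By \ref{cond:inv_weight}, every live time has weight at most $3$.
    As $\cH$ is $4$-heavy, the corresponding edge contains an uncoloured vertex, and \ref{cond:hits} follows.

    For \ref{cond:noenclose}, suppose that $v \in U_k$ encloses $x \in R_k$ by means of the times $s_1 < s_2 < s_3$ in $L'_k$.
    By \ref{cond:older}, the vertex $v$ is older than $x$.
    Hence $x$ is not the oldest vertex of $U_k$, so $R_k$ was defined by \eqref{eqn:select}, and $x$ is the oldest uncoloured vertex of $e_w$ for some wall $w$.
    Since $v$ is uncoloured and older than $x$, we have $v \notin e_w$.
    Thus $w \in T(x) \setminus T(v)$, and \ref{cond:inside} gives $s_1 < w < s_3$.

    As $w$ has type $i$, the edge $e_w$ contains a vertex $u$ of colour $i$.
    The times $s_1$ and $s_3$ are live but not of type $i$, so neither $e_{s_1}$ nor $e_{s_3}$ contains any vertex of colour $i$.
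    Therefore
    \[
        s_1, s_3 \in T(v) \setminus T(u) \qquad \text{and} \qquad w \in T(u) \setminus T(v).
    \]
    In other words, the uncoloured vertex $v$ encloses the coloured vertex $u$ on $L_k$, contrary to \ref{cond:inv_enclose}.

    For \ref{cond:chain}, suppose that $x \in f_r \setminus f_s$ and $y \in f_s \setminus f_r$, but $y \prec x$.
    The set $(T(x) \mathbin{\triangle} T(y)) \cap L'_k$ contains $r$, and its least element $q$ lies in $T(y) \setminus T(x)$ by the definition of $\prec$.
    So $q < r < s$, and these three times show that $y$ encloses $x$ on $L'_k$.
    Since $y \in R_k \subseteq U_k$, this contradicts \ref{cond:noenclose}.
\end{proof}

Condition \ref{cond:chain} implies that the traces form an ABA-free hypergraph; in particular, the traces of any given size form a shift-chain.
This is all that we need for the other two stages.
The next lemma is a slight variant of the results of Keszegh and Pálvölgyi~\cite[Section 2]{KP19} on shallow hitting sets, which build on work of Smorodinsky and Yuditsky~\cite{SY}.
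We reproduce their argument, since we need the asymmetry between the two colours.

\begin{lemma} \label{lem:colour}
    Suppose that \ref{cond:chain} holds in round $k$. Then
    \begin{enumerate}[label=(B\arabic*)]
        \item every trace contains a vertex which is skipped by no trace; \label{cond:unskipped}
        \item if $s \in L'_k$ and $|f_s| \ge 2$, then $f_s$ meets $B_k$; \label{cond:two}
        \item if $s \in L'_k$ and $|f_s| \ge 3$, then $f_s$ meets $R_k \setminus B_k$. \label{cond:three}
    \end{enumerate}
\end{lemma}

\begin{proof}
    All comparisons of vertices in this proof refer to $\prec$.
    To prove \ref{cond:unskipped}, fix $s \in I_k$, and call a trace $f_r$ \emph{early} if $r < s$ and \emph{late} if $r > s$.
    Let $x \in f_s$.
    By \ref{cond:chain}, if a late trace omits $x$, then all its vertices before $x$ belong to $f_s$, and if an early trace omits $x$, then all its vertices after $x$ belong to $f_s$.
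    In particular, no late trace skips the first vertex of $f_s$.
    We may therefore choose $x$ to be the last vertex of $f_s$ which is skipped by no late trace.

    Suppose that some early trace $f_p$ skips $x$, and let $y$ be the first vertex of $f_p$ after $x$.
    Then $y \in f_s$, so by the choice of $x$ some late trace $f_q$ skips $y$.
    Let $z$ be the last vertex of $f_q$ before $y$.
    If $z \prec x$, then $f_q$ skips $x$, which is not the case.
    Hence $x \preceq z \prec y$, and so $z \notin f_p$ by the choice of $y$.
    Now $y \in f_p \setminus f_q$ and $z \in f_q \setminus f_p$ with $p < q$, so \ref{cond:chain} gives $y \prec z$, a contradiction.
    Thus no trace skips $x$, as required.

    By \ref{cond:unskipped}, every trace contains a marked vertex after Stage~2.
    Stage~3 preserves this property, which gives \ref{cond:two}.
    Note also that each $y \in B_k$ kept its mark because it was the only marked vertex of some trace, so there is $r \in I_k$ with $f_r \cap B_k = \{ y \}$.

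    For \ref{cond:three}, suppose that $f_s \subseteq B_k$ contains vertices $x \prec y \prec z$, and take $r \in I_k$ with $f_r \cap B_k = \{ y \}$.
    The trace $f_r$ contains $y$, omits $x$ and $z$, and skips neither of them, so it lies strictly between $x$ and $z$.
    Since $|f_r| \ge 2$, there is a vertex $y' \in f_r \setminus B_k$.
    Then $y' \in f_r \setminus f_s$ and $x, z \in f_s \setminus f_r$ with $x \prec y' \prec z$.
    This contradicts \ref{cond:chain} both if $r < s$ and if $s < r$.
\end{proof}

We can now verify the invariants.

\begin{lemma} \label{lem:invariants}
    Conditions \ref{cond:inv_enclose} and \ref{cond:inv_weight} hold at the start of every round.
    Furthermore, the algorithm stops at the start of some round $k \le n$, and its output is a proper $3$-colouring of $\cH$.
\end{lemma}

\begin{proof}
    Both conditions are vacuous at the start of round $0$.
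    Suppose that they hold at the start of round $k$, with active colour $i$, and that $L_k \ne \emptyset$.
    Then Lemmas~\ref{lem:select} and~\ref{lem:colour} apply.
    For each wall $w$, the edge $e_w$ contains a vertex of colour $i$, and by \ref{cond:hits} it receives a vertex of another colour during the round.
    Hence
    \begin{equation} \label{eqn:live}
        L_{k+1} \subseteq L'_k.
    \end{equation}

    To prove \ref{cond:inv_enclose} for round $k + 1$, let $v \in U_{k+1}$ and $u \notin U_{k+1}$.
    If $u$ was coloured before round $k$, then $v$ does not enclose $u$ on $L_k$ by the inductive hypothesis.
    If $u \in R_k$, then $v$ does not enclose $u$ on $L'_k$ by \ref{cond:noenclose}.
    In either case, \eqref{eqn:live} shows that $v$ does not enclose $u$ on $L_{k+1}$.

    To prove \ref{cond:inv_weight} for round $k + 1$, let $s \in L_{k+1}$.
    By \eqref{eqn:live} and the inductive hypothesis, at the start of round $k$ the time $s$ either had weight $0$, or had type $i + 1$ and weight $1$.
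    Since $s$ is still live, $f_s$ did not receive two different colours, so $|f_s| \le 2$ by \ref{cond:two} and \ref{cond:three}.
    Consequently, $s$ now has weight at most $3$.
    No vertex received colour $i$ during the round, so $s$ does not have type $i$.
    If $s$ now has type $i + 2$, then it had weight $0$ before the round and $f_s \cap B_k = \emptyset$; by \ref{cond:two}, its weight is now exactly $1$.
    These three statements give \ref{cond:inv_weight} for the new active colour $i + 1$, which completes the induction.

    Finally, by \ref{cond:hits}, each round which starts with a live time can be carried out and colours at least one new vertex.
    So $L_k = \emptyset$ for some $k \le n$.
    At that point every edge contains two vertices of different colours, however the remaining vertices are coloured.
\end{proof}

Theorem~\ref{thm:three} follows.

\subsection{Running time} \label{sect:time}

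Given the $N \times n$ incidence matrix of $\cH$, with its rows in the order of the listing, the algorithm runs in time $O(nN)$.
Indeed, radix sort finds the order by age in time $O(nN)$.
By \eqref{eqn:live}, each time is a wall in at most one round, so finding the oldest uncoloured vertices of all walls also takes time $O(nN)$ in total.
The remaining work in round $k$ consists of sorting $R_k$, marking and unmarking vertices, and updating the live times and their types.
It involves only the columns indexed by $R_k$, and takes time $O(|R_k| N)$ if we keep count of the marked vertices in each trace.
As the sets $R_k$ are disjoint, the bound follows.

\section{Alternations of length five} \label{sect:five}

We now prove Theorem~\ref{thm:infinite}.
A \emph{Davenport--Schinzel sequence of order $3$} is a sequence in which consecutive terms are distinct and which has no subsequence of the form $u, v, u, v, u$ with $u \ne v$.
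Write $\lambda(n)$ for the maximum length of such a sequence on $n$ symbols, and $\alpha$ for the inverse Ackermann function.

\begin{theorem}[Hart and Sharir~\cite{HS}] \label{thm:HS}
    We have $\lambda(n) = \Theta(n \alpha(n))$. In particular, $\lambda(n) / n \to \infty$ as $n \to \infty$.
\end{theorem}

We cut an extremal sequence greedily into blocks and choose one edge at random from each block.
The union bound which finishes the proof is of a standard kind; compare Erdős~\cite{Erdos} and Nešetřil and Rödl~\cite{NR}.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
    Let $r \coloneqq (m - 1) c + 1$ and $D \coloneqq \binom{r}{m}$.
    By Theorem~\ref{thm:HS}, we may choose $n$ such that
    \begin{equation} \label{eqn:dense}
        \lambda(n) \ge \lambda(r) \, (D \ln c + 2) \, n.
    \end{equation}
    Take a Davenport--Schinzel sequence of order $3$ and length $\lambda(n)$ on the symbol set $[n]$.
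    Reading from left to right, cut it into blocks of consecutive terms, closing each block as soon as it contains $r$ distinct symbols, and discard any unfinished block at the end.
    Each block, finished or not, is a Davenport--Schinzel sequence of order $3$ on at most $r$ symbols, and so has length at most $\lambda(r)$.
    By \eqref{eqn:dense}, the number $N$ of finished blocks satisfies
    \begin{equation} \label{eqn:blocks}
        N \ge \frac{\lambda(n)}{\lambda(r)} - 1 > n D \ln c.
    \end{equation}

    For each $s \in [N]$ independently, let $e_s$ be a uniformly random $m$-element subset of the $r$ symbols of the $s$th block.
    For every outcome, the list $e_1, \ldots, e_N$ has no alternation of length five.
    Indeed, an alternation between $u$ and $v$ would give five blocks which contain, in order, the symbols $u, v, u, v, u$.
    Deleting repeated edges creates no alternations, so these sets define an $m$-uniform dual-ABABA-free hypergraph on $[n]$.

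    Fix a colouring of $[n]$ with $c$ colours.
    By the choice of $r$, each block contains $m$ distinct symbols of the same colour, so each $e_s$ is monochromatic with probability at least $1/D$.
    The expected number of proper $c$-colourings is therefore at most
    \[
        c^n \left( 1 - \frac{1}{D} \right)^{N} \le \exp \left( n \ln c - \frac{N}{D} \right) < 1,
    \]
    by \eqref{eqn:blocks}.
    Hence some outcome has no proper $c$-colouring.
\end{proof}

For fixed $m$, we have $\lambda(r) (D \ln c + 2) = O(c^{m+3})$.
The proof thus gives $m$-uniform dual-ABABA-free hypergraphs on $n$ vertices with chromatic number $\Omega(\alpha(n)^{1/(m+3)})$.

\end{document}
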